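\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\sch}{\mathfrak{s}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\outw}{out}
\DeclareMathOperator{\inw}{in}

\title[Character formulas for injections]{Murnaghan--Nakayama and Jacobi--Trudi Formulas\\ for the Injection Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a characteristic map, a Murnaghan--Nakayama rule and a Jacobi--Trudi identity for the spherical functions of the Gelfand pair $(S_k\times S_n,\mathrm{diag}(S_k)\times S_{n-k})$, for all $k\le n$. This answers questions of Dukes, Ihringer and Lindzey. As applications, we compute the character table of the injection scheme with $n^{O(1)}$ operations per entry, and we determine the spectrum of every Hamming distance graph on injections.
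\end{abstract}

\maketitle

\section{Introduction}

Write $S_{k,n}$ for the set of injections from $[k]$ to $[n]$, and put $m:=n-k$. For $m=0$ this is the symmetric group, and one may ask how much of its character theory survives when $m>0$. This paper has two aims. The first is to extend the classical character formulas to $S_{k,n}$ for every $k$ and $n$. The second is to apply them to the eigenvalues that enter into bounds on injection codes.

\subsection{Spherical Functions on Injections}

The action of $S_k\times S_n$ on $S_{k,n}$ is multiplicity-free, and its orbitals form the \emph{injection scheme}. The spherical functions $\omega^\theta$ are indexed by horizontal strips $\theta=\lambda/\mu$ with $\mu\vdash k$ and $\lambda\vdash n$. They determine the character table $P$ of the scheme, whose columns are indexed by cycle-path types $(\gamma|\rho)$.

For $m=1$, Strahov~\cite{Strahov} found a characteristic map, a Murnaghan--Nakayama rule and an analogue of the Jacobi--Trudi identity, and Scarabotti~\cite{Scarabotti} added a Stanley--F\'eray formula. For general $m$, the main theorem of Dukes, Ihringer and Lindzey~\cite{DIL} expresses an entry of $P$ as a signed double sum over a sphere of $S_{k,n}$ and the column group of a tableau. One row of $P$ thus involves all $n!/m!$ injections. They point out that no analogues of Strahov's formulas are known for $2\le k\le n-2$, and they ask for a characteristic map. We know of no later solution. For the general linear group, Knop~\cite{Knop} studied the corresponding spherical functions and obtained Pieri rules, as well as closed forms for special shapes.

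We supply all three missing results. The characteristic map (Theorem~\ref{thm:ch}) sends a multiple of $\omega^\theta$ to a polynomial $\sch_\theta$ in variables $p_1,p_2,\dots$ for cycles and $q_0,q_1,\dots$ for paths. The Murnaghan--Nakayama rule (Theorem~\ref{thm:MN}) removes one path at a time, while removing a broken border strip from each of $\lambda$ and $\mu$. The Jacobi--Trudi identity (Theorem~\ref{thm:JT}) gives a whole row of $P$ at once:
\[
\sum_{(\gamma|\rho)}P_{\theta,(\gamma|\rho)}\,p_\gamma q_\rho
=\frac{k!}{f^\mu}\;\Pi\Big(\det\big(\hh_{\mu_i-i+j}(\mu_i-i)\big)_{1\le i,j\le \ell(\mu)}\cdot 1\Big).
\]
Here the $\hh_r(z)$ are explicit commuting operators on polynomials in $y_1,\dots,y_m$, and $\Pi$ replaces each $y_a^r$ by $q_r$. For $m=0$ this is the classical identity.

Several ideas in the proofs are borrowed. Deriving a Murnaghan--Nakayama rule from the seminormal form is the method of Greene~\cite{Greene} and Strahov, and our basic move on strips resembles an operator of Carlsson, Gorsky and Mellit~\cite{CGM}. Our determinant is a variant of the Cherednik--Bazhanov--Reshetikhin formula for transfer matrices~\cite{Cherednik,BR}. We use Drinfeld's functor~\cite{Drinfeld}, the fusion procedure in the form given by Molev~\cite{Molev}, and a computation of Kazakov and Vieira~\cite{KV}; we include proofs of the versions we need. Determinants with commuting matrix entries also occur in work of Eynard and Prats Ferrer on unitary integrals~\cite{EP}.

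\subsection{Eigenvalues for Injection Codes}

Delsarte's linear program for injection codes takes the table $P$ as input, and computing $P$ was the bottleneck in~\cite{DIL}, where $n\le 15$. If $P$ is a $d\times d$ matrix, our rule computes it in $n^{O(1)}d^2$ arithmetic operations, and $d=e^{O(\sqrt k)}$.

Injection codes are independent sets in unions of the \emph{arrangement graphs} $A(n,k,r)$, which join injections at Hamming distance $r$. These graphs are integral~\cite{CGW}, and their spectra are known for $r=1$~\cite{AB} and for $k=n$ (see~\cite{Ebrahimi}). Our determinant yields the spectrum for all $n$, $k$ and $r$.

\subsection{Outline}

Section 2 collects facts on tableaux. Section 3 sets up the spherical functions and the characteristic map. Sections 4 and 5 prove the Murnaghan--Nakayama rule and the Jacobi--Trudi identity, and may be read independently. Section 6 contains the applications, and Section 7 some open questions.

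\section{Tableaux and Strips}

We follow~\cite{Macdonald} for partitions and symmetric functions. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$, and let $H_\lambda:=|\lambda|!/f^\lambda$ be the product of the hook lengths. The cell $(i,j)$ has \emph{content} $j-i$, and in formulas a cell stands for its content. A \emph{corner} of $\lambda$ is a cell whose removal leaves a partition.

A \emph{strip} $\theta=\lambda/\mu$ is a pair of partitions $\mu\subseteq\lambda$ such that no two cells of $\lambda/\mu$ share a column. We remember both partitions. The contents in row $i$ of $\theta$ exceed $\mu_i-i$, and for $i>1$ they are less than $\mu_{i-1}-(i-1)$. Hence the cells of $\theta$ have distinct contents, none of these equals any $\mu_i-i$, and two of them differ by $1$ only if the cells are adjacent in a row. Put $\zeta(u):=1+1/u$, and for cells $x,b\in\theta$ define
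\[
\outw(\theta,x):=\prod_{c\in\theta\setminus x}\zeta(x-c),\qquad
\inw(\theta,b):=\prod_{c\in\theta\setminus b}\zeta(c-b).
\]
A \emph{corner of $\theta$} is a cell of $\theta$ that is a corner of $\lambda$. At all other cells $\outw(\theta,x)=0$. Summing the residues of $\prod_{c\in\theta}\zeta(u-c)$ gives $\sum_x\outw(\theta,x)=|\theta|$.

Let $s_i:=(i,i+1)$, and let $J_i:=\sum_{j<i}(j,i)$ be the Jucys--Murphy elements. We use Young's seminormal form as in~\cite{Ram}. The irreducible $S_n$-module $V_\lambda$ has a basis $\{v_T\}$ indexed by standard tableaux such that
\begin{equation}\label{eq:semi}
J_iv_T=c_i(T)\,v_T,\qquad s_iv_T=\tfrac1d\,v_T+\zeta(d)\,v_{s_iT},\qquad d:=c_{i+1}(T)-c_i(T).
\end{equation}
Here $c_i(T)$ is the content of the cell containing $i$, and $v_{s_iT}=0$ if $s_iT$ is not standard. The tableaux with $n$ in a given corner $x$ span a copy of the $S_{n-1}$-module $V_{\lambda\setminus x}$.

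Let $S_{[a,b]}$ be the group of permutations of $\{a,\dots,b\}$, let $\eps_\mu\in\C S_k$ be the central idempotent of $\mu\vdash k$, and let $\e:=\sum_{\pi\in S_{[k+1,n]}}\pi$. For a strip $\theta=\lambda/\mu$ and a standard tableau $R$ of shape $\mu$, define a vector and a covector of $V_\lambda$ by
\[
\one^\theta_R:=\sum_{T\supseteq R}v_T,\qquad
\beta^\theta_R:=\sum_{T\supseteq R}\beta(T)\,v_T^*,\qquad
\beta(T):=\prod_{k<i<j\le n}\zeta\big(c_j(T)-c_i(T)\big).
\]

\begin{lemma}\label{lem:inv}
The $S_{[k+1,n]}$-module spanned by $\{v_T:T\supseteq R\}$ has no nonzero invariants unless $\theta=\lambda/\mu$ is a strip. In that case its invariant vectors and covectors are the multiples of $\one^\theta_R$ and $\beta^\theta_R$, and $\beta_R^\theta\one_R^\theta=m!$. Hence $\eps_\mu\e$ acts on $V_\lambda$ as $\sum_R\one_R^\theta\beta_R^\theta$.
\end{lemma}

\begin{proof}
The dimension of the invariants is given by Pieri's rule. Let $i>k$. If $d=1$, then $s_i$ fixes $v_T$. Otherwise $s_iT$ is standard and $\zeta(d)\beta(s_iT)=\zeta(-d)\beta(T)$. Since $1/d+\zeta(-d)=1$, both $\one_R^\theta$ and $\beta^\theta_R$ are invariant by~\eqref{eq:semi}. Grouping the tableaux by the position of $n$ and using $\sum_x\outw(\theta,x)=m$ gives $\sum_T\beta(T)=m!$ by induction. Finally, $\eps_\mu$ projects onto the span of the $v_T$ that extend some $R$, and $\e/m!$ projects onto the invariants.
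\end{proof}

\begin{lemma}\label{lem:slide}
Let $g$ be a vector fixed by $S_{[a,b]}$, and let $u$ be an indeterminate. Then
\begin{align}
s_{b-1}\cdots s_a\,(J_a-u)^{-1}g&=(J_b-u)^{-1}\prod_{a\le j<b}\zeta(J_j-u)\,g,\label{eq:up}\\
s_a\cdots s_{b-1}\,(u-J_b)^{-1}g&=(u-J_a)^{-1}\prod_{a<j\le b}\zeta(u-J_j)\,g.\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
If $s_jg=g$, the relation $J_{j+1}s_j=s_jJ_j+1$ gives
\begin{align*}
s_j(J_j-u)^{-1}g&=(J_{j+1}-u)^{-1}\zeta(J_j-u)g,\\
s_j(u-J_{j+1})^{-1}g&=(u-J_j)^{-1}\zeta(u-J_{j+1})g.
\end{align*}
Now iterate, using that $s_j$ commutes with $J_i$ for $i\ne j,j+1$.
\end{proof}

\section{The Injection Scheme and its Characteristic Map}

\subsection{Spheres and Spherical Functions}

We recall the setting of~\cite[Section 3]{DIL}. The arcs $i\to\sigma(i)$ of an injection $\sigma$ split $[n]$ into cycles and $m$ paths, one ending at each of $k+1,\dots,n$. The \emph{length} of a component is its number of arcs, so a path may have length $0$. The \emph{type} $(\gamma|\rho)$ of $\sigma$ consists of the partition $\gamma$ of cycle lengths and the multiset $\rho$ of the $m$ path lengths. The injections of type $(\gamma|\rho)$ form a sphere of size $k!\,m!/z_{(\gamma|\rho)}$, where $z_{(\gamma|\rho)}:=z_\gamma\prod_{r\ge0}m_r(\rho)!$ and $m_r(\rho)$ is the multiplicity of $r$ in $\rho$. A permutation $\sigma\in S_n$ represents the injection $\sigma|_{[k]}$.

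The permutation module $\C[S_{k,n}]$ is the direct sum of the $V_\mu\otimes V_\lambda$ over all strips $\theta=\lambda/\mu$. The eigenvalue $P_{\theta,(\gamma|\rho)}$ is the size of the sphere times $\omega^\theta(\gamma|\rho)$. We rescale $\omega^\theta$ by setting $\chi^\theta:=m!\,f^\mu\,\omega^\theta$. The projection formula
\[
\omega^\theta(\sigma)=\frac1{k!\,m!}\sum_{g\in S_k}\chi^\mu(g)\,\chi^\lambda(\sigma^{-1}g\,\e)
\]
and Lemma~\ref{lem:inv} then give
\begin{equation}\label{eq:chi}
\chi^\theta(\sigma)=\chi^\lambda(\eps_\mu\e\,\sigma)=\sum_R\beta^\theta_R\,\sigma\,\one^\theta_R\qquad(\sigma\in S_n).
\end{equation}
For $m=0$ this is the irreducible character $\chi^\mu$, and for $m=1$ it is Strahov's generalized character. In general $\chi^\theta(\gamma|0^m)=m!\,\chi^\mu(\gamma)$.

\subsection{The Characteristic Map}

Let $C_{k,n}$ be the space of functions on $S_{k,n}$ that are constant on spheres, with inner product $\langle f,g\rangle:=\frac1{k!\,m!}\sum_\sigma f(\sigma)\overline{g(\sigma)}$, and let $C':=\bigoplus_{k\le n}C_{k,n}$. For $f\in C_{k,n}$ and $g\in C_{k',n'}$ define $f\cdot g\in C_{k+k',n+n'}$ by
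\[
(f\cdot g)(\sigma):=\sum_I f(\sigma|_I)\,g(\sigma|_{I^c}),
\]
where $I$ runs over the unions of components of $\sigma$ with $k$ arcs and $n$ vertices. On permutations this is the induction product.

Let $\Lambda=\C[p_1,p_2,\dots]$ be the ring of symmetric functions, and let $\Lambda':=\Lambda[q_0,q_1,\dots]$. Give $p_r$ bidegree $(r,r)$ and $q_r$ bidegree $(r,r+1)$. Write $q_\rho:=\prod_iq_{\rho_i}$, and declare the monomials $p_\gamma q_\rho$ orthogonal with squared norm $z_{(\gamma|\rho)}$. Define
\[
\ch(f):=\sum_{(\gamma|\rho)}\frac{f(\gamma|\rho)}{z_{(\gamma|\rho)}}\,p_\gamma q_\rho,\qquad \sch_\theta:=\ch(\chi^\theta).
\]

\begin{thm}\label{thm:ch}
The map $\ch:C'\to\Lambda'$ is an isometric isomorphism of bigraded algebras. The $\sch_\theta$ form an orthogonal basis with $\langle\sch_\theta,\sch_\theta\rangle=H_\lambda/H_\mu$, and
\begin{equation}\label{eq:frob}
p_\gamma q_\rho=\sum_{\theta=\lambda/\mu}\frac{H_\mu}{H_\lambda}\,\chi^\theta(\gamma|\rho)\,\sch_\theta,\qquad
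H_\mu\,\sch_\theta=\sum_{(\gamma|\rho)}P_{\theta,(\gamma|\rho)}\,p_\gamma q_\rho.
\end{equation}
\end{thm}

\begin{proof}
Let $1_\tau$ be the indicator function of the sphere of type $\tau$. Counting the choices of $I$ shows that $z_\tau1_\tau\cdot z_{\tau'}1_{\tau'}=z_{\tau\cup\tau'}1_{\tau\cup\tau'}$. Also $z_\tau1_\tau$ has squared norm $z_\tau$, and $\ch$ sends it to the monomial of type $\tau$. This proves the first claim. The spherical functions are real and form an orthogonal basis of $C_{k,n}$, with $\sum_\sigma\omega^\theta(\sigma)^2=|S_{k,n}|/(f^\mu f^\lambda)$. This gives the norms. The first identity in~\eqref{eq:frob} is the expansion in an orthogonal basis, and the second follows from the sizes of the spheres.
\end{proof}

\section{A Murnaghan--Nakayama Rule}

The idea is to single out one path and shorten it one arc at a time. Let $\theta=\lambda/\mu$ be a nonempty strip with a corner $x$, and write $\theta\setminus x:=(\lambda\setminus x)/\mu$. Regard $\beta_R^{\theta\setminus x}$ as a covector of $V_\lambda$ supported on the summand $V_{\lambda\setminus x}$, and put
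\[
F^\theta_x(\sigma):=\sum_R\beta_R^{\theta\setminus x}\,\sigma\,\one_R^\theta .
\]
The operator $\sum_R\one^\theta_R\beta_R^{\theta\setminus x}$ commutes with $S_k$. So $F^\theta_x$ is invariant under conjugation by $S_k$, and also under left multiplication by $S_{[k+1,n-1]}$ and right multiplication by $S_{[k+1,n]}$. It therefore depends only on the cycle lengths $\gamma$, the length $r$ of the path ending at $n$, and the lengths $\rho$ of the other paths. We write it as $F^\theta_x(\gamma|\rho;r)$.

\begin{lemma}\label{lem:rec}
We have
\begin{equation}\label{eq:ends}
\chi^\theta(\gamma|\rho\cup r)=\sum_x\outw(\theta,x)\,F^\theta_x(\gamma|\rho;r),\qquad
F^\theta_x(\gamma|\rho;0)=\chi^{\theta\setminus x}(\gamma|\rho),
\end{equation}
where the sum is over the corners of $\theta$. For $r\ge1$,
\begin{equation}\label{eq:step}
F^\theta_x(\gamma|\rho;r)=\sum_{b}\sum_{x'}\frac{\inw(\theta',b)\,\outw(\theta',x')}{(x-b)(x'-b+1)}\,F^{\theta'}_{x'}(\gamma|\rho;r-1),
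\end{equation}
where $b$ runs over the corners of $\mu$ such that $\theta':=(\lambda\setminus x)/(\mu\setminus b)$ is a strip, and $x'$ runs over the corners of $\theta'$.
\end{lemma}

\begin{proof}
The first identity follows from~\eqref{eq:chi} and $\beta^\theta_R=\sum_x\outw(\theta,x)\beta_R^{\theta\setminus x}$. For the second, take $\sigma\in S_{n-1}$, and note that the component of $\one_R^\theta$ in $V_{\lambda\setminus x}$ is $\one_R^{\theta\setminus x}$.

The denominators in~\eqref{eq:step} are nonzero, because $b=\mu_i-i$ for some $i$ and $b$ is the first cell in its row of $\theta'$. Choose $\sigma$ with $\sigma(k)=n$. Put $\tau:=s_{n-1}\cdots s_k$ and $\tau':=s_{n-2}\cdots s_k$, so that $\tau(k)=n$ and $\tau'(k)=n-1$. Then $\sigma=\tau'^{-1}\sigma'\tau$ with $\sigma'\in S_{n-1}$. The injection $\sigma'|_{[k-1]}$ arises from $\sigma|_{[k]}$ by deleting the arc $k\to n$ and relabeling the ends of the paths. It has data $(\gamma|\rho;r-1)$.

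Fix $R$, let $b$ be its cell containing $k$, and let $R':=R\setminus b$. We claim that
\begin{equation}\label{eq:claim1}
\text{the component of $\tau\one^\theta_R$ in $V_{\lambda\setminus x}$ is }\ \frac{\inw(\theta',b)}{x-b}\,\one^{\theta'}_{R'},
\end{equation}
or zero if $\theta'$ is not a strip. Indeed, $\tau\one_R^\theta$ is fixed by $S_{[k,n-1]}$ and supported on tableaux extending $R'$. By Lemma~\ref{lem:inv}, the component is zero if $\theta'$ is not a strip, and is a multiple of $\one^{\theta'}_{R'}$ otherwise. The multiple is the coefficient of any $v_T$ with $T\supseteq R$ and $c_n(T)=x$. By~\eqref{eq:semi}, $s_k\one_R^\theta$ equals $(J_{k+1}-b)^{-1}\one_R^\theta$ plus terms in which $k$ has left the cell $b$. Those terms do not contribute, since $s_{k+1},\dots,s_{n-1}$ do not move $k$. Now~\eqref{eq:up} at $u=b$ shows that the coefficient is $(x-b)^{-1}\prod_{c\in\theta\setminus x}\zeta(c-b)$, which proves~\eqref{eq:claim1}.

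Next, if $\theta'$ is a strip, we claim that on $V_{\lambda\setminus x}$
\begin{equation}\label{eq:claim2}
\beta_R^{\theta\setminus x}\,\tau'^{-1}=\sum_{x'}\frac{\outw(\theta',x')}{x'-b+1}\,\beta_{R'}^{\theta'\setminus x'}.
\end{equation}
The left side is fixed by $S_{[k,n-2]}$ and supported on tableaux extending $R'$. By Lemma~\ref{lem:inv} it equals $\sum_{x'}a_{x'}\beta_{R'}^{\theta'\setminus x'}$ for some scalars $a_{x'}$. Apply both expressions to $(u-J_{n-1})^{-1}\one^{\theta'}_{R'}$ and divide by $(m-1)!$. By~\eqref{eq:down} we obtain
\[
\sum_{x'}\frac{a_{x'}}{u-x'}=\frac1{u-b}\prod_{c\in\theta'\setminus b}\zeta(u-c)=\frac1{u-b+1}\prod_{c\in\theta'}\zeta(u-c).
\]
Taking residues proves~\eqref{eq:claim2}. Substituting~\eqref{eq:claim1} and~\eqref{eq:claim2} into $\beta_R^{\theta\setminus x}\tau'^{-1}\sigma'\tau\one_R^\theta$ and summing over $R$ gives~\eqref{eq:step}.
\end{proof}

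An \emph{$r$-slide} from $\theta$ to $\theta'$ is a sequence of strips $\theta=\theta_0,\theta_1,\dots,\theta_r$, with a corner $x_i$ of each $\theta_i$, such that $\theta'=\theta_r\setminus x_r$ and the following holds for $1\le i\le r$. The strip $\theta_i$ arises from $\theta_{i-1}$ by removing $x_{i-1}$ from the outer partition and a corner $b_i$ from the inner partition. The \emph{weight} of the slide is
\[
\outw(\theta_0,x_0)\prod_{i=1}^r\frac{\inw(\theta_i,b_i)\,\outw(\theta_i,x_i)}{(x_{i-1}-b_i)(x_i-b_i+1)}.
\]
Let $K_r(\theta,\theta')$ be the total weight of the $r$-slides from $\theta$ to $\theta'$. A \emph{broken border strip} is a skew diagram containing no $2\times2$ square.

\begin{thm}[Murnaghan--Nakayama rule]\label{thm:MN}
For every nonempty strip $\theta=\lambda/\mu$ and every $r\ge0$,
\[
\chi^\theta(\gamma|\rho\cup r)=\sum_{\theta'=\lambda'/\mu'}K_r(\theta,\theta')\,\chi^{\theta'}(\gamma|\rho).
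\]
Moreover, $K_r(\theta,\theta')=0$ unless $\lambda/\lambda'$ and $\mu/\mu'$ are broken border strips, of sizes $r+1$ and $r$ respectively.
\end{thm}

\begin{proof}
The identity follows by iterating Lemma~\ref{lem:rec}, and the sizes are clear.

Let $I:=\{k-r+1,\dots,k\}$. Let $G$ be the symmetric group on $I\cup\{n\}$, and let $G'$ be the symmetric group on the remaining letters. Let $\kappa\in\C G$ be the average of the $(r+1)$-cycles. The identity says that
\[
\chi^\lambda(\eps_\mu\e\,\kappa\,\sigma')=\sum_{\theta''}K_r(\theta,\theta'')\chi^{\theta''}(\sigma')\qquad(\sigma'\in G').
\]
By linearity we may replace $\sigma'$ by $\eps_{\mu'}\eps_{\lambda'}$, where $\eps_{\mu'}\in\C S_{k-r}$ and $\eps_{\lambda'}\in\C G'$. This gives
\[
\chi^\lambda(\e\,\eps_\mu\eps_{\mu'}\,\kappa\,\eps_{\lambda'})=(m-1)!\,f^{\mu'}K_r(\theta,\theta').
\]
The element $\kappa$ is central in $\C G$ and annihilates every irreducible module whose shape is not a hook. By the Littlewood--Richardson rule, the module of a skew shape containing a $2\times 2$ square has no hook constituent. So $\kappa\eps_{\lambda'}$ vanishes on $V_\lambda$ if $\lambda/\lambda'$ contains such a square. The image of $\kappa$ also has only hook constituents under the symmetric group on $I$, and this group commutes with $\eps_\mu\eps_{\mu'}$. So $\eps_\mu\eps_{\mu'}\kappa$ vanishes if $\mu/\mu'$ contains such a square.
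\end{proof}

After $m$ applications of the rule no paths remain, and the classical rule evaluates the resulting characters on $\gamma$. For $m=1$ we have $b_i=x_i$, and the weight of a slide is $\prod_i(x_{i-1}-x_i)^{-1}$. In that case Strahov showed that $K_r$ is a product of content differences and their inverses. The second example below shows that this already fails for $m=2$.

\begin{ex}\label{ex:MN}
Let $\theta=(3,1)/(1,1)$. The only $2$-slide has $(x_0,b_1,x_1,b_2,x_2)=(2,-1,-1,0,1)$ and weight $6/(-6)$. Hence $\chi^\theta(\varnothing|2,0)=-1$.
\end{ex}

\begin{ex}\label{ex:noproduct}
Let $\theta=\lambda/\mu$ consist of two cells $x,x'$, and let $b$ be a corner of $\mu$, with the three cells in distinct rows and columns. Put $A:=x-b$ and $B:=x'-b$. There are two $1$-slides to $\theta'=\mu/(\mu\setminus b)$, and
\[
K_1(\theta,\theta')=\zeta(A-B)\frac{B+1}{AB^2}+\zeta(B-A)\frac{A+1}{A^2B}=\frac{2AB+A+B+1}{A^2B^2}.
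\]
The numerator is irreducible, so $K_1$ does not factor into linear functions of the contents.
\end{ex}

\section{A Jacobi--Trudi Identity}

Let $\mathcal B$ be the algebra of operators on $\Lambda[y_1,\dots,y_m]$ generated by multiplications and by the permutations of the $y_a$, so that $\pi y_a=y_{\pi(a)}\pi$. Let $\Pi:\Lambda[y_1,\dots,y_m]\to\Lambda'$ be the $\Lambda$-linear map
\[
y_1^{r_1}\cdots y_m^{r_m}\longmapsto q_{r_1}\cdots q_{r_m}.
\]
Write $H(t):=\sum_rh_rt^r$ for the generating function of the complete symmetric functions. Given parameters $u_1,\dots,u_m$, define $\hh_r(z)\in\mathcal B$ by
\begin{equation}\label{eq:h}
\sum_{r}\hh_r(z)\,t^r:=H(t)\sum_{\pi\in S_m}\ \prod_{a=1}^m\left(\delta_{a,\pi(a)}+\frac{(ty_a)^{[\pi^{-1}(a)\le a]}}{(u_a-z)(1-ty_a)}\right)\pi .
\end{equation}
Here $[\,\cdot\,]$ is $1$ or $0$ according as the statement inside holds or fails. Thus $\hh_0(z)=1$, and $\hh_r(z)=0$ for $r<0$. Setting all $y_a=0$ turns $\hh_r(z)$ into $h_r$. The $u_a$ are indeterminates until we specialize them to the contents of a strip.

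\subsection{Matrices}

Let $W=\C^N$, $X\in\mathrm{End}(W)$, $v\in W$ and $\xi\in W^*$, and put $Y:=v\xi$. We specialize $p_r$ to $\tr X^r$ and $q_r$ to $\xi X^rv$. The algebra $\mathcal B$ acts on $W^{\otimes m}$, with $y_a$ acting as $X$ on the $a$th factor and $S_m$ permuting the factors.

An identity in $\mathcal B$ or $\Lambda'$ holds as soon as it holds for all such data. To see this, take $X$ diagonal and $N$ large, and apply operators to tensors of distinct basis vectors. Any fixed finite set of the $p_r$, together with $m$ eigenvalues of $X$ or finitely many $q_r$, is then algebraically independent.

For $B\in\mathcal B$, and for $\sigma\in S_n$ of type $(\gamma|\rho)$, we have
\begin{equation}\label{eq:mat}
\xi^{\otimes m}B\,v^{\otimes m}=\Pi(B\cdot1),\qquad
\tr_{W^{\otimes n}}\big((X^{\otimes k}\otimes Y^{\otimes m})\,\sigma\big)=p_\gamma q_\rho.
\end{equation}
By~\eqref{eq:chi}, the coefficient of $\sigma$ in $\eps_\lambda\eps_\mu\e$ is $\chi^\theta(\sigma)/H_\lambda$. Therefore
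\begin{equation}\label{eq:prop}
\tr_{W^{\otimes n}}\big((X^{\otimes k}\otimes Y^{\otimes m})\,\eps_\lambda\eps_\mu\e\big)\ \text{ is a constant multiple of }\ \sch_\theta .
\end{equation}

\subsection{Modules for the Degenerate Affine Hecke Algebra}

Let $\mathcal H_k$ be generated by $S_k$ and commuting elements $w_1,\dots,w_k$, subject to $w_{i+1}s_i=s_iw_i+1$ and $s_iw_j=w_js_i$ for $j\ne i,i+1$. Symmetric polynomials in the $w_i$ are central. The Grothendieck groups of finite-dimensional $\mathcal H_k$-modules, for $k\ge0$, form a ring $\mathcal K$ under the induction product $M\circ M'$.

The \emph{formal character} of a module is the sum of its joint generalized eigenvalues under $(w_1,\dots,w_k)$, regarded as words and counted with multiplicity. We use the standard fact that this map is injective on $\mathcal K$ and takes $\circ$ to the shuffle product~\cite[Sections 4.1 and 5.3]{Kleshchev}. In particular, $\mathcal K$ is commutative.

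We make $V_\mu$ an $\mathcal H_k$-module by $w_i\mapsto J_i$. Let $\Delta_r(z)$ be the one-dimensional $\mathcal H_r$-module on which $s_i=1$ and $w_i=z-r+i$, with $\Delta_0(z)=1$ and $\Delta_r(z)=0$ for $r<0$. The next lemma is Cherednik's~\cite{Cherednik}.

\begin{lemma}\label{lem:K}
For $\ell\ge\ell(\mu)$ we have $V_\mu=\det\big(\Delta_{\mu_i-i+j}(\mu_i-i)\big)_{1\le i,j\le\ell}$ in $\mathcal K$.
\end{lemma}

\begin{proof}
Let $D(\mu)$ be the formal character of the determinant, so that $D(\varnothing)=1$. Let $\partial_c$ delete the last letter of a word if that letter is $c$, and send the word to zero otherwise. This is a derivation of the shuffle algebra, and $\partial_c\Delta_r(z)=\delta_{c,z}\Delta_{r-1}(z-1)$. Hence $\partial_cD(\mu)$ is zero unless $c=\mu_i-i$ for some $i$, in which case it is the determinant with $\mu_i$ lowered by one. If the lowered sequence is not a partition, this determinant has two equal rows or a zero row. The formal character of $V_\mu$ is the sum of the content words of the standard tableaux, which obeys the same recursion.
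\end{proof}

For an $\mathcal H_k$-module $M$, let $\mathcal D(M)$ be the space of coinvariants of $M\otimes W^{\otimes k}$ under the diagonal action of $S_k$. On $M\otimes W^{\otimes k}\otimes W^{\otimes m}$, label the copies of $W$ by $1,\dots,k,\bar1,\dots,\bar m$, and let $\pi_{ij}$ exchange the copies $i$ and $j$. Put
\[
L_a:=\Big(1+\frac{\pi_{1\bar a}}{u_a-w_1}\Big)\cdots\Big(1+\frac{\pi_{k\bar a}}{u_a-w_k}\Big),\qquad E_a:=\sum_{i=1}^k\pi_{i\bar a}.
\]

\begin{lemma}\label{lem:hom}
Each $L_a$ descends to $\mathcal D(M)\otimes W^{\otimes m}$. The partial trace
\[
\TT(M):=\tr_{\mathcal D(M)}\big(X^{\otimes k}L_1\cdots L_m\big)
\]
defines a ring homomorphism from $\mathcal K$ to the operators on $W^{\otimes m}$ over $\C(u_1,\dots,u_m)$.
\end{lemma}

\begin{proof}
Multiply $L_a$ by the central element $\prod_i(u_a-w_i)$. Let $\tilde s:=s_i\otimes\pi_{i,i+1}$ and
\[
L:=(u_a-w_i+\pi_{i\bar a})(u_a-w_{i+1}+\pi_{i+1,\bar a}).
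\]
The other factors commute with $\tilde s$. From $s_iw_is_i=w_{i+1}-s_i$ and $\pi_{i\bar a}\pi_{i+1,\bar a}=\pi_{i,i+1}\pi_{i\bar a}$ we get
\[
\tilde sL\tilde s-L=(s_i-\pi_{i,i+1})(\pi_{i\bar a}-\pi_{i+1,\bar a})=(\tilde s-1)\,\pi_{i,i+1}(\pi_{i\bar a}-\pi_{i+1,\bar a}).
\]
So $L_a$ preserves the image of $\tilde s-1$, and it descends.

The functor $\mathcal D$ is exact, so $\TT$ is additive. The inclusion $M\otimes M'\to M\circ M'$ commutes with the $w_i$ and induces an isomorphism $\mathcal D(M)\otimes \mathcal D(M')\cong\mathcal D(M\circ M')$. Under it, $L_a$ becomes the product $L_a^ML_a^{M'}$. As $L_a^{M'}$ commutes with $L_b^M$ for $a\neq b$, we obtain $\TT(M\circ M')=\TT(M)\TT(M')$.
\end{proof}

We now evaluate $\TT$ on both sides of Lemma~\ref{lem:K}. Write $A\equiv_jB$ if the operators $A$ and $B$ agree when followed by the quotient map to the $S_j$-coinvariants. This relation is preserved by right multiplication.

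\begin{lemma}\label{lem:seg}
We have $\TT(\Delta_r(z))=\hh_r(z)$.
\end{lemma}

\begin{proof}
Here $\mathcal D(\Delta_r(z))=\mathrm{Sym}^rW$. For $i<r$ we have $\pi_{i\bar a}\pi_{r\bar a}=\pi_{ir}\pi_{i\bar a}\equiv_r\pi_{i\bar a}$. So by induction on $r$,
\[
L_a\equiv_r\Big(1+\frac{\sum_{i<r}\pi_{i\bar a}}{u_a-z+1}\Big)\Big(1+\frac{\pi_{r\bar a}}{u_a-z}\Big)\equiv_r1+\frac{E_a}{u_a-z}.
\]
It remains to show, for each $I\subseteq[m]$, that
\begin{equation}\label{eq:KV}
\sum_rt^r\tr_{\mathrm{Sym}^rW}\Big(X^{\otimes r}\prod_{a\in I}E_a\Big)=H(t)\sum_{\pi\in\mathrm{Sym}(I)}\ \prod_{b\in I}\frac{(ty_b)^{[\pi^{-1}(b)\le b]}}{1-ty_b}\;\pi,
\end{equation}
where the $E_a$ are multiplied in increasing order of $a$.

We follow~\cite{KV}. For $I=\varnothing$ both sides equal $\det(1-tX)^{-1}$. Let $e_{ij}$ denote the matrix units, and define
\[
D_af(X):=\sum_{i,j}e_{ji}^{(\bar a)}\,\frac{d}{d\epsilon}f\big(X(1+\epsilon e_{ij})\big)\Big|_{\epsilon=0}.
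\]
For $a<\min I$, the operator $D_a$ turns the left side for $I$ into the left side for $I\cup\{a\}$. On the right side we use
\[
D_aH(t)=\frac{ty_a}{1-ty_a}H(t),\qquad
D_a\frac1{1-ty_b}=D_a\frac{ty_b}{1-ty_b}=\frac{ty_b}{(1-ty_b)(1-ty_a)}\,(a,b).
\]
By the product rule, the term of $\pi$ produces the term of $\pi$ with $a$ fixed and the terms of $(a,b)\pi$ for $b\in I$, each with the factors required by~\eqref{eq:KV}.
\end{proof}

For $\ell\ge\ell(\mu)$, telescoping along the rows gives
\[
G_\mu(u):=u\prod_{c\in\mu}\Big(1-\frac1{(u-c)^2}\Big)=\frac{\prod_{i=1}^{\ell+1}(u-\mu_i+i-1)}{\prod_{i=1}^{\ell}(u-\mu_i+i)}.
\]

\begin{lemma}\label{lem:fusion}
On $\mathcal D(V_\mu)\otimes W^{\otimes m}$ we have $L_a=G_\mu(u_a)\,(u_a-E_a)^{-1}$.
\end{lemma}

\begin{proof}
Write $u=u_a$, and let $L^{(j)}$ be the product of the first $j$ factors of $L_a$. Put
\[
A_j:=u-\sum_{i\le j}\pi_{i\bar a},\qquad G_j:=u\prod_{i\le j}\big(1-(u-w_i)^{-2}\big).
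\]
Both commute with $S_j$, and $G_k$ is the scalar $G_\mu(u)$. We prove by induction that $L^{(j)}\equiv_jG_jA_j^{-1}$, the case $j=0$ being trivial.

Let $\pi:=\pi_{j\bar a}$, $\Omega:=(u-w_j)^{-1}$ and $B:=u-\sum_{i<j}\pi_{ij}$. Then $A_j=A_{j-1}-\pi$ and $\pi A_{j-1}\pi=B$. A transposition in $S_j$ has the same effect on the coinvariants whether it acts on $V_\mu$ or on $W^{\otimes k}$. Since $w_j=J_j$ on $V_\mu$, it follows that $B^{-1}\equiv_j\Omega$. As $A_j$ commutes with $S_{j-1}$, the inductive hypothesis gives
\begin{align*}
A_jL^{(j)}&\equiv_j(A_{j-1}-\pi)\,G_{j-1}A_{j-1}^{-1}(1+\Omega\pi)=(1-B^{-1}\pi)(1+\Omega\pi)\,G_{j-1}\\
&\equiv_j(1-\Omega\pi)(1+\Omega\pi)\,G_{j-1}=G_j .
\end{align*}
Since $A_j$ descends to an invertible operator on the coinvariants, the claim follows.
\end{proof}

\subsection{Isolating a Strip}

Identify the label $\bar a$ with $k+a$, so that $E_a\in\C S_n$, and put
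\[
\mathcal G:=\prod_{a=1}^mG_\mu(u_a)(u_a-E_a)^{-1},\qquad Z(u):=\eps_\mu\e\,\mathcal G\,\e,
\]
with the factors in increasing order of $a$.

\begin{lemma}\label{lem:isolate}
Let $c_1<\dots<c_m$ be the contents of a strip $\theta=\lambda/\mu$. Then $Z(u)$ is regular at $u=(c_1,\dots,c_m)$, and its value there is a scalar multiple of $\eps_\lambda\eps_\mu\e$.
\end{lemma}

\begin{proof}
We compute $Z(u)$ on each $V_\nu$, $\nu\vdash n$. Since $\eps_\mu$ commutes with $\mathcal G$, Lemma~\ref{lem:inv} shows that $Z(u)$ is zero unless $\nu/\mu$ is a strip. In that case it is determined by the vectors $\mathcal G\one_R^{\nu/\mu}$.

We have $E_a=\tau J_{k+1}\tau^{-1}$ for $\tau=s_{k+a-1}\cdots s_{k+1}$. If $g$ is fixed by $S_{[k+1,k+a]}$, then~\eqref{eq:up} gives
\[
(u_a-E_a)^{-1}g=(u_a-J_{k+a})^{-1}\prod_{j<a}\zeta(J_{k+j}-u_a)\,g .
\]
This vector is fixed by $S_{[k+1,k+a-1]}$, because $E_a$ commutes with that group. So we may apply the formula for $a=m,\dots,1$ in turn.

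Let $T\supseteq R$, let $d_a:=c_{k+a}(T)$, and let $\mu^a$ be the shape formed by the entries $1,\dots,k+a$ of $T$. With $\ell=\ell(\mu)$, the coefficient of $v_T$ in $\mathcal G\one^{\nu/\mu}_R$ is
\[
\prod_{a=1}^m\frac{G_\mu(u_a)}{u_a-d_a}\prod_{j<a}\frac{u_a-d_j-1}{u_a-d_j}
=\prod_{a=1}^m\frac{\prod_{i=1}^{\ell+1}(u_a-\mu^{a-1}_i+i-1)}{(u_a-d_a)\prod_{i=1}^{\ell}(u_a-\mu_i+i)},
\]
which does not depend on $R$. The $a$th numerator on the right vanishes at the content of each cell that can be added to $\mu^{a-1}$ in the first $\ell+1$ rows. One of these contents is $d_a$, and $c_a\ne\mu_i-i$ for all $i$. So each factor is regular at $u_a=c_a$.

Suppose that $(d_1,\dots,d_m)\neq(c_1,\dots,c_m)$, and let $a$ be the first index at which they differ. Then the cell $c_a$ of $\theta$ can be added to $\mu^{a-1}$, so the $a$th factor vanishes. Hence $Z(c)$ is zero on $V_\nu$ for $\nu\ne\lambda$. On $V_\lambda$ it is a multiple of $\sum_R\one^\theta_R\beta^\theta_R=\eps_\mu\e$.
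\end{proof}

\begin{thm}[Jacobi--Trudi identity]\label{thm:JT}
The operators $\hh_r(z)$ commute with one another, for all $r$ and $z$. If $u_1<\dots<u_m$ are the contents of a strip $\theta=\lambda/\mu$, then
\[
\sch_\theta=\Pi\Big(\det\big(\hh_{\mu_i-i+j}(\mu_i-i)\big)_{1\le i,j\le\ell(\mu)}\cdot1\Big).
\]
The eigenvalue $P_{\theta,(\gamma|\rho)}$ is $H_\mu$ times the coefficient of $p_\gamma q_\rho$ in this expression.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:hom} and~\ref{lem:seg}, the $\hh_r(z)$ are images of elements of the commutative ring $\mathcal K$, so they commute. By Lemma~\ref{lem:K} the determinant equals $\TT(V_\mu)$.

By Schur--Weyl duality, $\eps_\mu W^{\otimes k}$ is a sum of $f^\mu$ copies of $\mathcal D(V_\mu)$. Also $\e Y^{\otimes m}=Y^{\otimes m}\e=m!\,Y^{\otimes m}$. So Lemma~\ref{lem:fusion} and~\eqref{eq:mat} give
\[
\Pi(\det{}\cdot1)=\xi^{\otimes m}\,\TT(V_\mu)\,v^{\otimes m}=\frac1{f^\mu\,m!^2}\tr_{W^{\otimes n}}\big((X^{\otimes k}\otimes Y^{\otimes m})\,Z(u)\big).
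\]
Both sides are regular when the $u_a$ are the contents of $\theta$. By Lemma~\ref{lem:isolate} and~\eqref{eq:prop}, the value there is a constant multiple of $\sch_\theta$.

To find the constant, set $q_r=0$ for all $r\ge1$. On the left this amounts to setting all $y_a=0$, which gives $\det(h_{\mu_i-i+j})\,q_0^m$. Since $\chi^\theta(\gamma|0^m)=m!\,\chi^\mu(\gamma)$, the polynomial $\sch_\theta$ becomes $q_0^m$ times the Schur function of $\mu$. The constant is therefore $1$, by the classical Jacobi--Trudi identity. The last claim is~\eqref{eq:frob}.
\end{proof}

\begin{ex}
For $\theta=(3,1)/(1,1)$ we have $u=(1,2)$, and the determinant is $\hh_1(0)\hh_1(-1)-\hh_2(0)$. Applied to $1$, it gives
\[
(h_1+y_1+y_2)\big(h_1+\tfrac12(y_1+y_2)\big)-\big(h_2+h_1(y_1+y_2)+y_1^2+y_1y_2+y_2^2\big).
\]
Hence $\sch_\theta=\frac12(p_1^2-p_2)q_0^2+p_1q_0q_1-q_0q_2$. The last coefficient agrees with Example~\ref{ex:MN}.
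\end{ex}

\section{Eigenvalues for Codes}

\subsection{Computing the Character Table}

Let $d$ be the number of types in $S_{k,n}$, so that $P$ has $d^2$ entries. A type is determined by two partitions of total size $k$, so $d=e^{O(\sqrt k)}$ uniformly in $n$.

\begin{cor}
The character table of the injection scheme can be computed with $n^{O(1)}d^2$ arithmetic operations.
\end{cor}

\begin{proof}
Let $k'\le k$ and $m'\le m$. Adding fixed points and paths of length $0$ shows that $S_{k',k'+m'}$ has at most $d$ types, and hence at most $d$ strips. So there are $n^{O(1)}d^2$ values $\chi^\theta(\gamma|\rho)$ and $F^\theta_x(\gamma|\rho;r)$ over all such $k'$ and $m'$. Compute them in order of increasing $k'+m'$. Each is obtained from earlier values with $n^{O(1)}$ operations, by Lemma~\ref{lem:rec} if $m'>0$ and by the classical Murnaghan--Nakayama rule if $m'=0$.
\end{proof}

\subsection{The Hamming Distance Graphs}

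Let $\eta_j(\theta)$ be the eigenvalue on $V_\mu\otimes V_\lambda$ of the relation ``agree in exactly $j$ positions''. For $j<k$ this relation is the arrangement graph $A(n,k,k-j)$. The eigenspace $V_\mu\otimes V_\lambda$ has dimension $f^\mu f^\lambda$.

\begin{cor}\label{cor:ham}
For every strip $\theta=\lambda/\mu$,
\[
\eta_j(\theta)=\sum_\nu(-1)^{|\nu|-j}\binom{|\nu|}{j}\frac{H_\mu}{H_\nu}\prod_{c\in\lambda/\mu}\ \prod_{b\in\mu/\nu}\Big(1+\frac1{c-b}\Big),
\]
where the sum is over the partitions $\nu\subseteq\mu$ such that $\lambda/\nu$ is a strip.
\end{cor}

\begin{proof}
By~\eqref{eq:frob}, $\sum_j\eta_j(\theta)\alpha^j$ is the value of $H_\mu\sch_\theta$ when $p_1=\alpha$ and all other $p_r$ and $q_r$ equal $1$. Then $H(t)=e^{(\alpha-1)t}/(1-t)$. The map $B\mapsto\Pi(B\cdot1)$ becomes the algebra homomorphism that sends every $y_a$ and every permutation to $1$, so the determinant has scalar entries.

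Weak excedances have the Eulerian distribution, that is,
\[
\sum_{\pi\in S_i}t^{\#\{a\,:\,\pi^{-1}(a)\le a\}}=(1-t)^{i+1}\sum_{s\ge0}s^it^s.
\]
Hence~\eqref{eq:h} becomes
\[
\sum_r\hh_r(z)t^r=e^{(\alpha-1)t}\sum_{s\ge0}t^s\prod_{c\in\theta}\frac{c-z+s}{c-z}.
\]
With $\ell=\ell(\mu)$, and $1/i!=0$ for $i<0$, the $(i,j)$ entry of the determinant is therefore
\[
\sum_{-\ell\le e\le\mu_i-i}\ \prod_{c\in\theta}\frac{c-e}{c-\mu_i+i}\cdot\frac{(\alpha-1)^{e+j}}{(e+j)!}.
\]
Apply the Cauchy--Binet formula, writing the chosen values of $e$ as $\nu_i-i$ for a partition $\nu$. The minor $\det\big([\nu_j-j\le\mu_i-i]\big)$ is a skew Schur function in one variable evaluated at $1$. It equals $1$ if $\mu/\nu$ is a strip and $0$ otherwise. The other minor is $(\alpha-1)^{|\nu|}/H_\nu$. Thus
\[
\sum_j\eta_j(\theta)\alpha^j=\sum_{\mu/\nu\text{ a strip}}\frac{H_\mu}{H_\nu}(\alpha-1)^{|\nu|}\prod_{c\in\theta}\prod_{i=1}^\ell\frac{c-\nu_i+i}{c-\mu_i+i}.
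\]
If $\nu_i<\lambda_{i+1}$ for some $i$, then $\theta$ contains the cell $(i+1,\nu_i+1)$, of content $\nu_i-i$, and the term vanishes. Otherwise $\lambda/\nu$ is a strip, and the product over $i$ equals $\prod_{b\in\mu/\nu}\zeta(c-b)$ by telescoping.
\end{proof}

\section{Future Work and Open Questions}

\subsection{Representation Theory}

Example~\ref{ex:noproduct} rules out a formula for $K_r(\theta,\theta')$ as a product of linear factors, but not a determinantal one. Can the sum over slides be evaluated as a single determinant of size $O(r)$?

The entries in Theorem~\ref{thm:JT} are polynomials when $m\le1$, and they become scalars under the specialization of Corollary~\ref{cor:ham}. In general they are commuting operators. We do not know whether $\sch_\theta$ has a useful determinantal formula with polynomial entries for $m\ge2$.

\subsection{Coding Theory}

We have not solved any new linear programs, and we claim no new bounds on codes. It would be worthwhile to extend the tables of~\cite{DIL} using Lemma~\ref{lem:rec}, and to see whether Corollary~\ref{cor:ham} leads to bounds valid for all $n$.

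\end{document}
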